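\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Sph}{\mathscr{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\n}[1]{\left\|#1\right\|}
\newcommand{\nE}[1]{\left\|#1\right\|_{S_E}}
\newcommand{\nF}[1]{\left\|#1\right\|_{S_F}}
\DeclareMathOperator{\tr}{tr}

\title[Spheres of unitarily invariant ideals]{A direct proof of the Odell--Schlumprecht theorem for unitarily invariant ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

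\begin{abstract}
Ch\'avez-Dom\'inguez proved that the unit sphere of a unitarily invariant ideal $S_E$ is uniformly homeomorphic to that of a Hilbert space exactly when the symmetric sequence space $E$ does not contain $\ell_\infty^n$'s uniformly. We give a short proof based on a single generalized Mazur map, which acts on singular values. All of its estimates come from comparing the norm of $S_E$ with two weighted traces. The argument needs no convexification, uniform convexity, complex interpolation or commutator estimates. It also yields H\"older continuity in both directions, and Property (H) of Kasparov and Yu.
\end{abstract}

\maketitle

\section{Introduction}

Banach spaces with very different linear structures can have unit spheres that are identical as uniform spaces. Mazur \cite{Mazur} discovered this for the spaces $L_p$, $1\le p<\infty$, and the Schatten classes behave in the same way \cite{Ozawa,Ricard}. There is an obstruction, going back to Enflo \cite{Enflo}: a space whose sphere is uniformly homeomorphic to a Hilbert sphere cannot contain $\ell_\infty^n$'s uniformly. Odell and Schlumprecht \cite{OS} showed that for spaces with an unconditional basis there is no other obstruction, and Chaatit \cite{Chaatit} extended their theorem to Banach lattices with a weak unit.

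Each $1$-symmetric sequence space $E$ has a noncommutative counterpart, the ideal $S_E$ of compact operators on $\ell_2$ whose singular values form an element of $E$. Ch\'avez-Dom\'inguez \cite[Thm.~6.4]{CD} established the Odell--Schlumprecht theorem for these ideals. Our purpose is to give a simpler proof of his result.

The proof in \cite{CD}, which is the only one we know of, has two stages. The first passes from $S_E$ to its $3$-convexification, using commutator estimates modeled on those of Ricard \cite{Ricard} and an inequality of Joci\'c \cite{Jocic}. The second places the convexified ideal in a complex interpolation scale through the Hilbert--Schmidt class. It combines Pisier's extrapolation theorem \cite{Pisier}, Tomczak-Jaegermann's theorem on uniform convexity of ideals \cite{TJ}, and Daher's homeomorphisms between spheres of interpolation spaces \cite{Daher}. A more direct map, defined by minimizing quantum relative entropy, is introduced in \cite[Sec.~5]{CD} for uniformly convex norms. Its uniform continuity is obtained there only on positive matrices.

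We return to that direct map, but we describe it by an inequality. After a standard renorming, $E$ is $q$-concave with constant one for some $q\ge2$. To each positive matrix $A$ of norm one we attach a state $\rho$, its \emph{density}, such that
\[
\tr(\rho K)\le \nE{KA}\le \big(\tr(\rho K^q)\big)^{1/q}
\qquad\text{for every matrix } K\ge0 .
\]
The matrix $K$ need not commute with $A$, and the outer terms involve $E$ only through $\rho$. To map one sphere to another, we keep the unitary factor in the polar decomposition and replace the positive factor by a matrix with the same density. Three choices of $K$ then prove continuity. A perturbation of the identity shows that $\rho$ depends continuously on the operator. A matrix built from the solution of $TAT=A'$ shows that $A$ depends continuously on $\rho$; here we also use a two-sided version of the lower bound. Finally, $K=|U-U'|$ controls the unitary factors. The construction is symmetric in the two spaces, so the inverse map needs no separate argument.

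Several of these ideas have earlier sources. For sequences, the correspondence between $A$ and $\rho$ is Lozanovskii's factorization \cite{Lozanovskii}, in the variational form used in \cite{Gillespie,OS}. The commutative version of the displayed inequality is a form of Reisner's factorization of multiplication operators through a $q$-concave lattice \cite{Reisner}. The equation $TAT=A'$ was used by Fuchs and Caves \cite{FC} to reduce the fidelity of two quantum states to a classical quantity. What we add is the use of the matrix inequality to control the map on the whole sphere.

Section \ref{sec-prelim} states the textbook facts that we use. Neither the commutative Odell--Schlumprecht theorem nor the continuity of the noncommutative Mazur map is among them. Densities are constructed in Section \ref{sec-densities}, and the homeomorphism in Section \ref{sec-map}. In Section \ref{sec-main} we give a short proof of Enflo's obstruction, deduce the main theorem, and recover Property (H).

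\section{Notation and preliminaries}\label{sec-prelim}

Scalars are complex, and $\Sph(X)$ is the unit sphere of $X$. We say that $X$ \emph{contains $\ell_\infty^n$'s uniformly} if there are a constant $L$ and linear maps $J_n:\ell_\infty^n\to X$ with $\n{z}_\infty\le\n{J_nz}\le L\n{z}_\infty$ for all $n$ and $z$.

\subsection{Concavity in symmetric sequence spaces}

As in \cite{CD}, a \emph{$1$-symmetric sequence space} is a Banach space of sequences in which the unit vectors form a Schauder basis, and whose norm does not increase when the coordinates are permuted or multiplied by scalars of modulus at most one. Operations on sequences are coordinatewise, and finite sequences are padded with zeros.

Such a space $E$ is \emph{$q$-concave with constant $M$} if all finite families in $E$ satisfy
\[
\Big(\sum_j\n{a_j}_E^q\Big)^{1/q}\le M\Big\|\Big(\sum_j|a_j|^q\Big)^{1/q}\Big\|_E .
\]
By Minkowski's inequality, $\ell_1$ and $\ell_2$ are $q$-concave with constant one for every $q\ge2$. If $E$ does not contain $\ell_\infty^n$'s uniformly, then it is $q$-concave, with some constant, for all sufficiently large $q<\infty$ \cite[Thms.~1.f.7 and 1.f.12]{LT}. The next lemma is the usual renorming \cite[Prop.~1.d.8]{LT}, written so that symmetry is visible.

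\begin{lemma}\label{lemma-renorming}
A $q$-concave $1$-symmetric sequence space has an equivalent $1$-symmetric norm which is $q$-concave with constant one.
\end{lemma}

\begin{proof}
Put $N(a)=\sup\big(\sum_j\n{t_ja}_E^q\big)^{1/q}$, the supremum running over finite families of sequences with $\sum_j|t_j|^q\le1$. This is a $1$-symmetric norm, and $\n{a}_E\le N(a)\le M\n{a}_E$. Let $c=(|a|^q+|b|^q)^{1/q}$. If $(t_j)$ and $(t'_k)$ are admissible families, then the sequences $t_ja/c$ and $t'_kb/c$ together form another one, where $0/0=0$. Hence $N(a)^q+N(b)^q\le N(c)^q$.
\end{proof}

\subsection{Unitarily invariant ideals}

Let $s(Z)$ be the decreasing sequence of singular values of $Z$. The ideal $S_E$, normed by $\nE{Z}=\n{s(Z)}_E$, is a Banach space in which the finite-rank operators are dense \cite[Ch.~2]{Simon}. We write $S_q$ and $\n{\cdot}_q$ when $E=\ell_q$, and $\n{\cdot}_\infty$ for the operator norm. The space $M_n$ of $n\times n$ matrices sits in $S_E$ as the upper left corner.

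We freely use the ideal property $\nE{VZW}\le\n{V}_\infty\nE{Z}\n{W}_\infty$ and the identities
\[
\nE{Z^*}=\nE{Z},\quad \nE{Z^*Z}=\nE{ZZ^*},\quad \nE{ZW}=\nE{|Z|W}.
\]
Replacing a matrix by its diagonal does not increase its norm, since the diagonal is an average of unitary conjugates. We also need two classical matrix inequalities. Horn's inequality, combined with Fan dominance \cite[Thms.~IV.2.5 and IV.2.2]{Bhatia}, gives
\begin{equation}\label{eqn-horn}
\nE{ZW}\le\n{s(Z)s(W)}_E\qquad (Z,W\in M_n).
\end{equation}
The Araki--Lieb--Thirring inequality \cite[Thm.~IX.2.10]{Bhatia} states that
\begin{equation}\label{eqn-alt}
\tr\big((KRK)^r\big)\le\tr(K^rR^rK^r)\qquad (K,R\ge0,\ r\ge1).
\end{equation}

\section{Densities for unitarily invariant matrix norms}\label{sec-densities}

In this section and the next, $2\le q<\infty$ is fixed, and $E$ and $F$ are $1$-symmetric sequence spaces that are $q$-concave with constant one.

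\begin{definition}
Let $a,\lambda\in(0,\infty)^m$ with $\n{a}_E=\sum_i\lambda_i=1$. We call $\lambda$ an \emph{$E$-density} of $a$ if
\begin{equation}\label{eqn-density}
\sum_i\lambda_i|t_i|\le\n{ta}_E\le\Big(\sum_i\lambda_i|t_i|^q\Big)^{1/q}\qquad (t\in\C^m).
\end{equation}
In that case, for any orthonormal $e_1,\dots,e_m\in\C^n$, we also call the matrix $\rho=\sum_i\lambda_ie_ie_i^*$ an $E$-density of the matrix $A=\sum_ia_ie_ie_i^*$.
\end{definition}

Note that $\nE{A}=\tr\rho=1$.

\begin{lemma}\label{lemma-existence}
Every $a\in(0,\infty)^m$ with $\n{a}_E=1$ has an $E$-density. Every probability vector $\lambda\in(0,\infty)^m$ is an $E$-density of some such $a$.
\end{lemma}

\begin{proof}
On $(0,\infty)^m$ the function $t\mapsto\n{ta}_E$ is convex, while $t\mapsto\|t^{1/q}a\|_E^q$ is concave by $q$-concavity. Both are positively homogeneous and equal $1$ at $\one=(1,\dots,1)$. Supporting hyperplanes at $\one$ therefore give real vectors $\lambda$ and $\mu$, each with sum $1$, such that
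\[
\sum_i\lambda_it_i\le\n{ta}_E\le\Big(\sum_i\mu_it_i^q\Big)^{1/q}\qquad (t\in(0,\infty)^m).
\]
The outer functions are smooth and touch at $\one$, so their gradients there agree. That is, $\lambda=\mu$. Now \eqref{eqn-density} follows by continuity and unconditionality. Taking for $t$ the $i$th unit vector shows that $\lambda_i>0$.

Conversely, given $\lambda$, choose $a$ to maximize $\prod_ia_i^{\lambda_i}$ over the vectors $a\in[0,\infty)^m$ with $\n{a}_E=1$. Then $a$ is strictly positive, so it has a density $\mu$. Comparing $a$ with $ta/\n{ta}_E$ gives
\[
\prod_it_i^{\lambda_i}\le\n{ta}_E\le\Big(\sum_i\mu_it_i^q\Big)^{1/q}\qquad (t\in(0,\infty)^m).
\]
Again the gradients at $\one$ agree, so $\lambda=\mu$.
\end{proof}

The multiplier $t$ in \eqref{eqn-density} can be replaced by an arbitrary positive matrix.

\begin{lemma}\label{lemma-sandwich}
Let $\rho$ be an $E$-density of $A\in M_n$. Every $K\ge0$ in $M_n$ satisfies
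\begin{gather}
\tr(\rho K)\le\nE{KA}\le\big(\tr(\rho K^q)\big)^{1/q},\label{eqn-sandwich}\\
\tr(\rho K^2)\le\nE{KAK}.\label{eqn-two-sided}
\end{gather}
\end{lemma}

\begin{proof}
We may take $e_1,\dots,e_m$ to be the first standard basis vectors. Both $KA$ and $A^{1/2}KA^{1/2}$ have diagonal $(K_{ii}a_i)_{i\le m}$. By \eqref{eqn-density}, both therefore have norm at least $\sum_i\lambda_iK_{ii}=\tr(\rho K)$. This is the lower bound in \eqref{eqn-sandwich}. With $K^2$ in place of $K$ it also gives \eqref{eqn-two-sided}, because $\|A^{1/2}K^2A^{1/2}\|_{S_E}=\nE{KAK}$.

For the upper bound, write $A=\rho^{1/q}D$, where $D$ is diagonal with entries $d_i=a_i\lambda_i^{-1/q}$ for $i\le m$ and $d_i=0$ otherwise. By \eqref{eqn-density}, $\n{td}_E\le\n{t}_q$ for all $t\in\C^n$. Since both norms are symmetric, this remains true with $d$ replaced by its rearrangement $s(D)$. So \eqref{eqn-horn} gives $\nE{ZD}\le\n{Z}_q$ for all $Z\in M_n$. Taking $Z=K\rho^{1/q}$ and applying \eqref{eqn-alt} with $r=q/2$, we get
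\[
\nE{KA}^q\le\big\|K\rho^{1/q}\big\|_q^q=\tr\big((K\rho^{2/q}K)^{q/2}\big)\le\tr(\rho K^q).\qedhere
\]
\end{proof}

\section{The density-preserving generalized Mazur map}\label{sec-map}

We first show that nearby operators have nearby densities. The argument adapts the familiar proof that a uniformly smooth norm has a uniformly continuous duality map (see \cite[Appendix~A]{BL}). The upper bound in \eqref{eqn-sandwich} supplies all the smoothness that is needed.

\begin{lemma}\label{lemma-forward}
Let $\rho,\rho'$ be $E$-densities of $A,A'\in M_n$, and let $U,U'\in M_n$ be unitary. Then
\[
\n{\rho-\rho'}_1^2\le32q\nE{UA-U'A'}.
\]
\end{lemma}

\begin{proof}
Put $\Delta=\n{\rho-\rho'}_1$ and $\delta=\nE{UA-U'A'}$. Since $\rho'-\rho$ has trace zero, its positive spectral projection $P$ satisfies $\tr((\rho'-\rho)P)=\Delta/2$. Let $K=I+tP$, where $t=\Delta/(4q)$. As $qt\le1$, we have $(1+t)^q\le e^{qt}\le1+qt+q^2t^2$. So \eqref{eqn-sandwich} gives
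\[
\nE{KA}\le\big(1+(qt+q^2t^2)\tr(\rho P)\big)^{1/q}\le1+t\tr(\rho P)+qt^2 .
\]
On the other hand, \eqref{eqn-sandwich} and $\n{K}_\infty\le2$ give
\[
1+t\tr(\rho'P)\le\nE{KA'}=\nE{U'A'K}\le\nE{UAK}+2\delta=\nE{KA}+2\delta .
\]
Hence $2\delta\ge t\Delta/2-qt^2=\Delta^2/(16q)$.
\end{proof}

For positive matrices there is an estimate in the opposite direction.

\begin{lemma}\label{lemma-backward}
Let $\rho,\rho'$ be $E$-densities of $A,A'\in M_n$. Then
\[
\nE{A-A'}\le9\n{\rho-\rho'}_1^{1/q}.
\]
\end{lemma}

\begin{proof}
There is a Hermitian $H\in M_n$ with $\n{H}_\infty\le1$ and
\begin{equation}\label{eqn-midpoint}
(I+H)A(I+H)=(I-H)A'(I-H).
\end{equation}
Indeed, if $A$ and $A'$ are invertible, then $T=A^{-1/2}(A^{1/2}A'A^{1/2})^{1/2}A^{-1/2}$ is positive and satisfies $TAT=A'$, and we take $H=(T-I)(T+I)^{-1}$. In general, apply this to $A+\varepsilon I$ and $A'+\varepsilon I$, and pass to a convergent subsequence of the resulting contractions as $\varepsilon\to0$.

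Multiply \eqref{eqn-midpoint} by $I+H$ on both sides, and use \eqref{eqn-two-sided} with $K=(I+H)^2$. This gives
\[
\tr\big(\rho(I+H)^4\big)\le\nE{(I-H^2)A'(I-H^2)}\le1 .
\]
In the same way, $\tr(\rho'(I-H)^4)\le1$. For real $s$ we have $(1+s)^4\ge1+4s+2s^2$, the difference being $s^2(s+2)^2$. Thus $\tr(\rho H^2)\le-2\tr(\rho H)$ and $\tr(\rho'H^2)\le2\tr(\rho'H)$. Adding, with $\Delta=\n{\rho-\rho'}_1$,
\[
\tr(\rho H^2)+\tr(\rho'H^2)\le2\tr\big((\rho'-\rho)H\big)\le2\Delta .
\]
Since $|H|^q\le H^2$, inequality \eqref{eqn-sandwich} with $K=|H|$ shows that $\nE{HA}$ and $\nE{HA'}$ are at most $(2\Delta)^{1/q}$. Finally, \eqref{eqn-midpoint} can be rewritten as
\[
A'-A=HA(I+H)+AH+HA'(I-H)+A'H .
\]
Therefore $\nE{A-A'}\le3\nE{HA}+3\nE{HA'}\le6(2\Delta)^{1/q}\le9\Delta^{1/q}$.
\end{proof}

We can now construct the homeomorphism. Below, $\lesssim$ denotes an inequality up to a factor depending only on $q$.

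\begin{theorem}\label{thm-map}
Let $2\le q<\infty$, and let $E$ and $F$ be $1$-symmetric sequence spaces that are $q$-concave with constant one. There is a bijection $\Phi:\Sph(S_E)\to\Sph(S_F)$ such that $\Phi$ and $\Phi^{-1}$ are H\"older with exponent $1/(2q^2)$ and with a constant depending only on $q$. For each $n$, it maps $\Sph(S_E)\cap M_n$ onto $\Sph(S_F)\cap M_n$.
\end{theorem}

\begin{proof}
Call $x\in\Sph(S_E)$ and $y\in\Sph(S_F)$ \emph{partners} if
\[
x=\sum_{i=1}^ma_i\,g_ie_i^*,\qquad y=\sum_{i=1}^mb_i\,g_ie_i^*,
\]
where $(e_i)$ and $(g_i)$ are orthonormal families in $\ell_2$, and some $\lambda$ is both an $E$-density of $a$ and an $F$-density of $b$. By the singular value decomposition and Lemma \ref{lemma-existence}, each finite-rank element of either sphere has a partner.

Take two pairs of partners $(x,y)$ and $(x',y')$, and let $\delta=\nE{x-x'}\le2$. Identify the span of the four orthonormal families involved with $\C^n$. Choosing a unitary $U\in M_n$ with $Ue_i=g_i$, we can write $x=UA$ and $y=UB$, where one matrix $\rho$ is an $E$-density of $A$ and an $F$-density of $B$. Define $U',A',B',\rho'$ likewise. Lemma \ref{lemma-backward}, applied to both $E$ and $F$, and then Lemma \ref{lemma-forward} give
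\[
\nE{A-A'}+\nF{B-B'}\lesssim\n{\rho-\rho'}_1^{1/q}\lesssim\delta^{1/(2q)}.
\]
Let $K=|U-U'|$. Since $(U-U')A=x-x'-U'(A-A')$, we obtain $\nE{KA}\lesssim\delta^{1/(2q)}$. As $0\le K\le2I$, two applications of \eqref{eqn-sandwich} transfer this bound to $S_F$:
\[
\nF{KB}^q\le\tr(\rho K^q)\le2^{q-1}\tr(\rho K)\le2^{q-1}\nE{KA}\lesssim\delta^{1/(2q)}.
\]
Consequently
\[
\nF{y-y'}\le\nF{KB}+\nF{B-B'}\lesssim\nE{x-x'}^{1/(2q^2)}.
\]
The same estimate holds with the roles of $E$ and $F$ exchanged.

In particular, partners are unique. Sending $x$ to its partner is thus a bijection between the finite-rank parts of the two spheres, and it is H\"older in both directions. These parts are dense and the spheres are complete, so the bijection extends to the required $\Phi$. If one partner lies in the corner $M_n$, then all the $e_i$ and $g_i$ lie in the span of the first $n$ unit vectors, so the other partner lies in $M_n$ as well.
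\end{proof}

\begin{remark}
For $F=\ell_1$ we have $b=\lambda$, so $\Phi(UA)=U\rho$. Moreover, $A$ minimizes the relative entropy $\tr(\rho(\log\rho-\log\sigma))$ among matrices $\sigma\ge0$ with $\nE{\sigma}\le1$. To see this, put $\sigma_i=\langle\sigma e_i,e_i\rangle$. Concavity of the logarithm and \eqref{eqn-density} give
\[
\tr\big(\rho(\log\sigma-\log A)\big)\le\sum_i\lambda_i\log\frac{\sigma_i}{a_i}\le\log\sum_i\lambda_i\frac{\sigma_i}{a_i}\le\log\nE{\sigma}\le0 .
\]
So $\Phi^{-1}$ agrees with the entropy map of \cite[Sec.~5]{CD} whenever both are defined. For norms that are $q$-concave with constant one, Theorem \ref{thm-map} therefore provides the continuity on the whole sphere that is left open in \cite[Rem.~5.9]{CD}. We make no claim that the H\"older exponent is optimal.
\end{remark}

\section{The main result}\label{sec-main}

The obstruction is the classical consequence of Enflo's work \cite{Enflo} used in \cite{OS,CD}. We include a proof by Fourier expansion, in the manner of Mendel and Naor's treatment of metric cotype in Hilbert space \cite{MN}.

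\begin{proposition}\label{prop-enflo}
If there is a uniform homeomorphism $\varphi$ from $\Sph(X)$ onto a subset of a Hilbert space, then $X$ does not contain $\ell_\infty^n$'s uniformly.
\end{proposition}

\begin{proof}
Suppose otherwise, and let $J_n$ and $L$ be as in Section \ref{sec-prelim}. For $z$ in the torus $\T^n$, let $z^{(j)}$ be obtained by changing the sign of $z_j$. The map $z\mapsto J_nz/\n{J_nz}$ is $2L$-Lipschitz on $\T^n$ for the supremum norm. It sends $z$ and $z^{(j)}$ to points at distance at least $2/L$, as one sees by applying $J_n^{-1}$ and looking at the $j$th coordinate. Let $f$ be its composition with $\varphi$. There are then $c>0$ and $\eta\in(0,1)$, independent of $n$, such that
\[
\|f(z)-f(z^{(j)})\|\ge c,\qquad \n{f(z)-f(zw)}\le c/2
\]
for all $z\in\T^n$, all $j$, and all $w\in\T^n$ with $\max_k|\arg w_k|\le\eta$.

Let $\nu(\alpha)$ count the nonzero coordinates of $\alpha\in\Z^n$. Square the first inequality and average over $z$ and $j$. Parseval's identity gives
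\[
c^2\le4\sum_\alpha\frac{\nu(\alpha)}{n}\,\|\widehat f(\alpha)\|^2 .
\]
Now let the $\arg w_k$ be independent and uniform on $[-\eta,\eta]$, and put $\gamma=\sup_{m\ge1}|\sin(m\eta)|/(m\eta)<1$. By independence and the concavity of $s\mapsto1-\gamma^s$,
\[
\mathbb{E}|1-w^\alpha|^2\ge2\big(1-\gamma^{\nu(\alpha)}\big)\ge2(1-\gamma^n)\frac{\nu(\alpha)}{n}.
\]
Squaring and averaging the second inequality therefore yields
\[
\frac{c^2}{4}\ge\sum_\alpha\mathbb{E}|1-w^\alpha|^2\,\|\widehat f(\alpha)\|^2\ge(1-\gamma^n)\frac{c^2}{2},
\]
which is false for large $n$.
\end{proof}

We arrive at the theorem of Ch\'avez-Dom\'inguez \cite[Thm.~6.4]{CD}, with a quantitative addition.

\begin{theorem}\label{thm-main}
For every $1$-symmetric sequence space $E$, these three conditions are equivalent:
\begin{enumerate}[(a)]
\item the spheres $\Sph(S_E)$ and $\Sph(S_1)$ are uniformly homeomorphic;
\item the ideal $S_E$ does not contain $\ell_\infty^n$'s uniformly;
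\item the space $E$ does not contain $\ell_\infty^n$'s uniformly.
\end{enumerate}
When they hold, there are bijections from $\Sph(S_E)$ onto $\Sph(S_1)$ and onto the Hilbert sphere $\Sph(S_2)$ which are H\"older in both directions.
\end{theorem}

\begin{proof}
Theorem \ref{thm-map}, applied to $\ell_1$ and $\ell_2$, shows that $\Sph(S_1)$ and $\Sph(S_2)$ are uniformly homeomorphic. So (a) implies (b) by Proposition \ref{prop-enflo}. The diagonal operators form an isometric copy of $E$ in $S_E$, so (b) implies (c).

Assume (c). Then $E$ is $q$-concave for some $2\le q<\infty$, and Lemma \ref{lemma-renorming} provides an equivalent $1$-symmetric norm with constant one. The corresponding norms on $S_E$ are equivalent, so radial projection is a bi-Lipschitz bijection between their spheres. Composing it with the map of Theorem \ref{thm-map}, for $F=\ell_1$ or $F=\ell_2$, gives (a) and the last assertion.
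\end{proof}

\begin{remark}
The equivalence of (b) and (c) is quoted in \cite{CD} from the work of Garling and Tomczak-Jaegermann \cite{GTJ} on cotype. Here it is a consequence of the proof.
\end{remark}

We finish with Property (H) of Kasparov and Yu \cite{KY}, in the form used in \cite{CD}. It asks for increasing sequences of finite-dimensional subspaces $X_n$ of $X$ and $Y_n$ of a Hilbert space $Y$, with dense unions, and for a uniform homeomorphism $\Sph(X)\to\Sph(Y)$ carrying each $\Sph(X_n)$ onto $\Sph(Y_n)$. Cheng, Wang and Zhang \cite{CWZ} recently showed that a weaker form, stated in terms of topological degree, holds whenever the sphere of a separable infinite-dimensional space embeds uniformly into a Hilbert space. Our map gives the stronger form directly, which recovers \cite[Thm.~6.7]{CD}.

\begin{corollary}
Under the equivalent conditions of Theorem \ref{thm-main}, $S_E$ has Property (H).
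\end{corollary}

\begin{proof}
The union of the corners $M_n$ is dense in $S_E$ and in $S_2$, because its closure contains every rank-one operator. Both the radial projection and the map $\Phi$ of Theorem \ref{thm-map} carry the unit sphere of each corner onto the unit sphere of the same corner.
\end{proof}

\end{document}
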